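\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\hypersetup{hidelinks}
\DeclareMathOperator{\Forb}{Hom-Forb}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\spr}{spr}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Undecidability of the $0$--$1$ Law for Classes of Digraphs\\
Defined by Forbidden Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides, given a finite set $\cF$ of finite digraphs, whether the class of digraphs that admit no homomorphism from a member of $\cF$ has a first-order $0$--$1$ law. For undirected graphs the law always holds. Our classes have free amalgamation, so the classification of amalgamation classes with a $0$--$1$ law that Cherlin asked for cannot be effective, even for a single binary relation. It is also undecidable whether such a class has $3^{(1/2+o(1))n^2}$ members on $n$ vertices, although the corresponding extremal problem has an algorithmic solution. The proof combines a theorem of Kolaitis--Pr\"omel--Rothschild type for digraphs with an undecidability theorem for the spectral radius of graphs at the transcendental threshold $\log 3/\log(4/3)$.
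\end{abstract}

\section{Introduction}
Every first-order sentence about graphs is true in almost all finite graphs or false in almost all of them. This is the \emph{first-order $0$--$1$ law} of Glebskij, Kogan, Liogon'kii, and Talanov~\cite{GKLT} and Fagin~\cite{Fagin}. Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} proved the same law for $K_k$-free graphs, by showing that almost all of them are $(k-1)$-partite.

Bodirsky and Jahel~\cite{BJ} proposed to study this phenomenon for the classes
\[
 \Forb(\cF):=\{G\text{ finite}\mid \text{no }F\in\cF\text{ has a homomorphism to }G\}.
\]
For undirected graphs they derived a full answer from~\cite{KPR}.

\begin{theorem}[\cite{KPR,BJ}]\label{thm:graphs}
Let $\cF$ be a non-empty set of finite undirected graphs, each with an edge, and let $k$ be the least chromatic number of a member of $\cF$. Then almost all graphs in $\Forb(\cF)$ are $(k-1)$-partite, and the class has a $0$--$1$ law with an $\omega$-categorical almost-sure theory.
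\end{theorem}

The problem they left open is to find a counterpart for \emph{digraphs}, in particular for finite $\cF$. K\"uhn, Osthus, Townsend, and Zhao~\cite{KOTZ} described typical digraphs without a transitive tournament, and approximately those without a directed cycle of a given length. Bodirsky and Jahel treated classes of digraphs that map to a fixed finite oriented graph. They gave sufficient conditions for the $0$--$1$ law and for its failure, and an example where probabilities do not converge. We show that there is no effective counterpart of Theorem~\ref{thm:graphs} for digraphs.

\subsection{Our Results}
A loopless digraph is \emph{semicomplete} if any two distinct vertices are joined by at least one arc. All Turing machines below are run on the empty input, and accept or reject if they halt.

\begin{theorem}\label{thm:main}
There is an algorithm that computes from a Turing machine $T$ a finite set $\cF_T$ of finite semicomplete digraphs such that $\cC=\Forb(\cF_T)$ has the following properties.
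\begin{enumerate}
\item If $T$ accepts, then $\cC$ has a $0$--$1$ law and an $\omega$-categorical almost-sure theory.
\item If $T$ rejects, then the probability of some primitive positive sentence in $\cC$ is eventually bounded away from $0$ and $1$.
\item The class $\cC$ has $3^{(1/2+o(1))n^2}$ members on $\{1,\dots,n\}$ if and only if $T$ does not halt.
\end{enumerate}
\end{theorem}

No decidable set of machines contains all accepting ones and no rejecting one. Hence we obtain the following.

\begin{corollary}\label{cor:undec}
It is undecidable, given a finite set $\cF$ of finite digraphs, whether $\Forb(\cF)$ has a first-order $0$--$1$ law. It is also undecidable whether its almost-sure theory is $\omega$-categorical, and whether it has $3^{(1/2+o(1))n^2}$ members on $n$ vertices.
\end{corollary}

The proof has two parts. The first is a structure theorem (Theorem~\ref{thm:typical}). We forbid a set $\cH$ of undirected graphs among the pairs of opposite arcs inside semicomplete subdigraphs. If some $\cH$-free graph has spectral radius greater than
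\[
 \lambda:=\frac{\log 3}{\log(4/3)}=3.8188\ldots,
\]
then we determine the typical structure of the resulting class, and give a necessary and sufficient condition for the $0$--$1$ law. The second part is about undirected graphs only. We state it here in a short form; the full version is Theorem~\ref{thm:spectral}.

\begin{theorem}\label{thm:spectral-short}
It is undecidable, given a finite set $\cH$ of graphs containing the star $K_{1,13}$, whether some $\cH$-free graph has spectral radius greater than $\lambda$.
\end{theorem}

The difficulty is that the threshold $\lambda$ is dictated by the counting problem and is transcendental. We construct graphs that calculate ever better approximations of $\lambda$ and use them to adjust their own spectral radius. Forbidden subgraphs cannot force any edge to be present. We therefore arrange that omitting any part of the calculation costs more than can be gained by falsifying its result.

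\subsection{Connection with Model Theory}
Cherlin~\cite{Cherlin} asked which amalgamation classes with finitely many forbidden substructures have a $0$--$1$ law, and what their limit theories are; see~\cite[Section~1.2]{BJ}. If $\cF$ is a finite set of semicomplete digraphs, then $\Forb(\cF)$ has finitely many minimal forbidden substructures. It is closed under free amalgamation, because a semicomplete subdigraph of a free amalgam lies in one of the two factors. By Corollary~\ref{cor:undec}, Cherlin's question thus has no algorithmic answer, already for free amalgamation classes with one binary relation. Even where the law holds, the complexity of the limit theory is not computably bounded (Corollary~\ref{cor:bound}). Our construction needs pairs of opposite arcs, and makes no claim about classes of oriented graphs.

\subsection{Connection with Extremal Graph Theory}
Brown, Erd\H{o}s, and Simonovits~\cite{BES} gave an algorithm that determines asymptotically the maximum number of arcs in a digraph without given subdigraphs. For semicomplete digraphs, forbidding homomorphisms is the same as forbidding subdigraphs and loops. So Corollary~\ref{cor:undec} separates the counting problem for digraphs from the extremal problem. That counting leads to a different weighted problem, with a weight $\log_2 3$, was observed in~\cite{KOTZ} and developed in~\cite{FOU}.

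The closest undecidability result that we know is due to Li and Liu~\cite{LiLiu}. They show that one cannot decide whether a given construction attains the Tur\'an density of an $r$-uniform hypergraph, for $r\ge3$. There too, a completed computation lifts a density above a benchmark. We also borrow several ideas. Eigenvalues were used for densities of multigraphs by R\"odl and Sidorenko~\cite{RS}. Our stability argument rests on symmetrization, as in~\cite{MS,LMR}. Approximating real numbers by caterpillars is due to Shearer~\cite{Shearer}. Pyramids over computation tables appear in~\cite{FGKS}, and Hochman and Meyerovitch~\cite{HM} use computations enforced by local rules to adjust a real invariant.

\section{Preliminaries}
\subsection{Graphs and digraphs}
A \emph{graph} is simple, undirected, and finite unless stated otherwise. Subgraphs need not be induced or connected. A graph is \emph{$\cH$-free} if it has no subgraph isomorphic to a member of $\cH$. A \emph{digraph} is a structure with one binary relation. A \emph{digon} is a pair of opposite arcs between distinct vertices, and the digons of a digraph are the edges of its \emph{digon graph}.

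\subsection{Almost-sure theories}
For a class $\cC$ of finite structures, $\cC_n$ is the set of its members on $[n]=\{1,\dots,n\}$, with the uniform distribution. A property holds \emph{a.a.s.} if its probability tends to one. The first-order sentences that hold a.a.s.\ form the \emph{almost-sure theory} of $\cC$, and $\cC$ has a \emph{$0$--$1$ law} if this theory is complete. A sentence is \emph{primitive positive} if it is an existentially quantified conjunction of atomic formulas. We use that reducts of countable homogeneous structures in finite relational signatures are $\omega$-categorical~\cite{Hodges}.

\subsection{Eigenvalues}
Put $\theta:=\log_2 3$ and $\beta:=2-\theta$, so that $\lambda=\theta/\beta$. By the Gelfond--Schneider theorem $\theta$ is transcendental, and hence so is $\lambda$.

We write $A_G$ for the adjacency matrix of a graph $G$ and $\spr(G)$ for its spectral radius. The matrix $\lambda-A_G$ is always invertible. If $\spr(G)<\lambda$, its inverse is $\sum_{k\ge0}\lambda^{-k-1}A_G^k$, so the entries of the inverse do not increase when we pass to a subgraph. We use the Perron--Frobenius theorem and interlacing freely. If a quadratic form is positive definite in some of its variables, then \emph{eliminating} these variables means minimizing over them, i.e., taking the Schur complement. The form is positive semidefinite if and only if the resulting form is.

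\subsection{Entropy and asymptotic notation}
A \emph{distribution} on a finite set is a non-negative vector $x$ with sum one, and $h(x)=-\sum_v x_v\log_2x_v$ is its \emph{entropy}. At most $2^{nh(x)}$ words of length $n$ have letter frequencies $x$. We write $e_v$ for a unit vector and $\one$ for the all-ones vector. The symbol $o_\xi(1)$ denotes a quantity that tends to zero with $\xi$, uniformly for sufficiently large $n$.

\section{Forbidden Digon Graphs}\label{sect:typical}
In this section $\cH$ is a finite set of graphs, each with an edge, that contains a star $K_{1,\Delta+1}$. Let $\cF(\cH)$ be the set of semicomplete digraphs whose digon graph is in $\cH$, and put $\cC:=\Forb(\cF(\cH))$. Every digraph maps to a loop, and homomorphisms from semicomplete digraphs to loopless digraphs are injective. So $\cC$ consists of the loopless digraphs in which every semicomplete subdigraph has an $\cH$-free digon graph.

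For a graph $H$ put $q_H(x):=x^\top(A_H-\lambda)x$. Let $\mu$ be the supremum of $q_H(x)$ over all $\cH$-free graphs $H$ and distributions $x$ on $V(H)$. Large edgeless graphs show that $\mu\ge0$. Moreover, $\mu>0$ if and only if some $\cH$-free graph has spectral radius greater than $\lambda$. In that case we call an $\cH$-free graph $H$ \emph{optimal} if $q_H(\delta_H)=\mu$ for some distribution $\delta_H$ of full support. We will see that $\delta_H$ is unique. Let $S(\cH)$ be the set of optimal graphs, up to isomorphism, for which $h(\delta_H)$ is largest.

An \emph{$H$-colouring} of a digraph $G$ is a map $f\colon V(G)\to V(H)$ such that the ends of every arc have different colours, and the colours of the ends of every digon are adjacent in $H$. Let $\Col(H)$ be the class of pairs $(G,f)$, with a unary predicate for each colour. It is a free amalgamation class. We write $M(H)$ for the digraph underlying its Fra\"iss\'e limit.

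\begin{theorem}\label{thm:typical}
We have $|\cC_n|=2^{(\theta+\beta\mu+o(1))n^2/2}$. If $\mu>0$, then $S(\cH)$ is finite and non-empty, and the following hold.
\begin{enumerate}
\item A.a.s.\ a member of $\cC_n$ is $H$-colourable for exactly one $H\in S(\cH)$. Each $H\in S(\cH)$ occurs with probability eventually bounded away from zero.
\item If $S(\cH)=\{H\}$, then the almost-sure theory of $\cC$ is the complete, $\omega$-categorical theory $\Th(M(H))$.
\item If $|S(\cH)|>1$, then some primitive positive sentence has probability eventually bounded away from $0$ and $1$.
\end{enumerate}
\end{theorem}

\subsection{Density}
An ordered pair of distinct vertices of a loopless digraph is in one of four \emph{states}. We give weight $0$ to the state without arcs, weight $\theta$ to the two states with one arc, and weight $2$ to the digon. For $w\in\{0,\theta,2\}$, exactly $2^w$ states have weight at most $w$.

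A \emph{pattern} $R$ is a finite set with a symmetric function $w=w_R$ into $\{0,\theta,2\}$ such that $w(v,v)=0$. A \emph{clique} is a set whose pairs all have positive weight. We call $R$ \emph{admissible} if in every clique the pairs of weight $2$ form an $\cH$-free graph. This property survives deleting vertices and lowering weights. A loopless digraph is a pattern, and it is admissible exactly if it is in $\cC$. We view a graph $H$ as the pattern with weight $2$ on edges and weight $\theta$ on non-edges.

For a distribution $x$ on $R$ put
\[
 d_R(x):=\sum_{u,v}w(u,v)x_ux_v,\qquad \deg_x(z):=\sum_v w(z,v)x_v .
\]
Since $\theta=\beta\lambda$, every graph $H$ satisfies $d_H(x)=\theta+\beta q_H(x)$. Put $d:=\theta+\beta\mu$. If $x$ maximizes $d_R$, then $\deg_x(z)\le d_R(x)$ for all $z$, with equality on the support of $x$.

\begin{lemma}\label{lem:optimal}
Every admissible pattern satisfies $d_R(x)\le d$ for all distributions $x$. If $\mu>0$, then the following hold.
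\begin{enumerate}
\item There are finitely many optimal graphs, and at least one. For some $\eta_1>0$, every admissible $R$ with $\max_x d_R(x)>d-\eta_1$ contains an optimal graph as an induced subpattern.
\item If $H$ is optimal, then $q_H$ is negative definite on $\one^\perp$, and its unique maximizing distribution is $\delta_H=\mu(A_H-\lambda)^{-1}\one$.
\item All optimal graphs have the same order $s$, and none is a proper subgraph of another.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w(u,v)=0$, then $d_R$ is affine in the direction $e_u-e_v$. Hence a maximizer $x$ of minimal support is supported on a clique. This clique is an $\cH$-free graph $H$, so $d_R(x)\le d$.

Put $\mu':=q_H(x)$. Then $(A_H-\lambda)x=\mu'\one$. If $\mu'\ge\mu/2>0$, this gives $|V(H)|\mu/2\le\one^\top A_Hx\le\Delta$. So only finitely many graphs $H$ and values $\mu'\ge\mu/2$ occur, which proves (1).

If $H$ is optimal, then $(A_H-\lambda)\delta_H=\mu\one$, and $q_H$ is negative semidefinite on $\one^\perp$. Suppose that $y\perp\one$ and $q_H(y)=0$. Then $(A_H-\lambda)y=c\one$ for some $c$, and multiplying by $\delta_H^\top$ gives $c=0$. Thus $y=0$, proving (2).

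The rational function $z\mapsto\one^\top(A_H-z)^{-1}\one$ has rational coefficients and takes the value $1/\mu$ at $\lambda$. As $\lambda$ is transcendental, it is the same function for all optimal $H$. It is asymptotic to $-|V(H)|/z$, so their orders agree. Finally, adding an edge to $H$ would raise $q_H(\delta_H)$ above $\mu$.
\end{proof}

If a pattern contains $H$, we call a vertex $z$ a \emph{twin} of $a\in V(H)$ if $w(z,v)=w(a,v)$ for all $v\in V(H)$.

\begin{lemma}\label{lem:twin}
Suppose that $\mu>0$. There is $\eta_2>0$ with the following property. Let $R$ be an admissible pattern containing an optimal graph $H$, and put $x:=\delta_H$. Then every vertex $z$ of $R$ either is a twin of a vertex of $H$, and then $\deg_x(z)=d$, or satisfies $\deg_x(z)\le d-\eta_2$. If $z,z'$ are twins of $a,a'$, then $w(z,z')\le w(a,a')$.
\end{lemma}
\begin{proof}
The distribution $x$ maximizes $d_R$, so $\deg_x(z)\le d$. Only finitely many values of $\deg_x(z)$ are possible. It therefore suffices to show that $z$ is a twin if $\deg_x(z)=d$.

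Suppose that $w(z,v)>0$ for all $v\in V(H)$, and let $N:=\{v\in V(H)\mid w(z,v)=2\}$. Then $\deg_x(z)=d$ says that $\sum_{v\in N}x_v=\mu$, that is, $\one_N^\top(A_H-\lambda)^{-1}\one=1$. The left side is the value at $\lambda$ of a rational function over $\mathbb Q$ that vanishes at infinity. This contradicts the transcendence of $\lambda$.

So $w(z,a)=0$ for some $a\in V(H)$. Moving the mass of $a$ to $z$ gives another maximizer $x'$. For $v\in V(H)\setminus\{a\}$ we get $\deg_{x'}(v)=d=\deg_x(v)$, and hence $w(z,v)=w(a,v)$.

For the last assertion, if $a\ne a'$, move the masses of $a,a'$ to $z,z'$. If $a=a'$, split the mass of $a$ equally between $z$ and $z'$. In both cases $d_R$ changes by a positive multiple of $w(z,z')-w(a,a')$.
\end{proof}

\subsection{Approximate colourings}
Let $G$ be a loopless digraph on $[n]$ and $f$ a map from $[n]$ to a pattern $R$. A pair $\{y,z\}$ is \emph{wrong} if $w_G(y,z)>w_R(f(y),f(z))$. An $H$-colouring is thus a map to $H$ without wrong pairs. The \emph{profile} of $f$ is the distribution $(|f^{-1}(v)|/n)_v$. If $f$ has profile $x$, then the number of digraphs without wrong pairs is
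\[
 N_f:=2^{d_R(x)n^2/2}.
\]
If $R$ is admissible, they all belong to $\cC$. The number of digraphs with at most $\xi n^2$ wrong pairs is at most $N_f\,2^{o_\xi(1)n^2}$.

\begin{lemma}\label{lem:rough}
We have $|\cC_n|=2^{(d+o(1))n^2/2}$. If $\mu>0$, then for every $\xi>0$ there is $\eta>0$ such that, for large $n$, all but $2^{(d/2-\eta)n^2}$ members of $\cC_n$ have a map to an optimal graph with at most $\xi n^2$ wrong pairs.
\end{lemma}
\begin{proof}
The lower bound follows from the formula for $N_f$. Fix $\omega>0$ and let $G\in\cC_n$. Apply Szemer\'edi's regularity lemma simultaneously to the underlying undirected graph and the digon graph of $G$; see~\cite{KS}. Give weight $2$ to a regular pair of classes if its digon density is at least $\omega/10$. Give weight $\theta$ to the other regular pairs in which the underlying graph has density at least $\omega/10$, and weight $0$ to all remaining pairs. If the partition is sufficiently fine and regular, the embedding lemma shows that this pattern $R$ is admissible. The partition is then a map $f\colon[n]\to R$ with at most $\omega n^2$ wrong pairs, and the order of $R$ is bounded in terms of $\omega$ and $\cH$.

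There are $2^{O(n)}$ choices of $(R,f)$, so the upper bound follows from Lemma~\ref{lem:optimal}. Now let $\mu>0$, let $\tau>0$ be small, and take $\omega$ small in terms of $\tau$. The same count shows that for all but $2^{(d/2-\tau^4/4)n^2}$ digraphs $G$, the profile $y$ of $f$ satisfies $d_R(y)\ge d-\tau^4$.

For each vertex $z$ of $R$, the inequality $d_R((1-\tau^2)y+\tau^2e_z)\le d$ gives $\deg_y(z)\le d+O(\tau^2)$. The $y$-average of $\deg_y$ is $d_R(y)$. So the vertices with $\deg_y(z)<d-\tau$ have total mass $O(\tau)$. By Lemma~\ref{lem:optimal}(1), the remaining vertices contain an optimal graph $H$. With $x:=\delta_H$ we have
\[
 \sum_z y_z\deg_x(z)=\sum_{v\in V(H)}x_v\deg_y(v)\ge d-\tau .
\]
By Lemma~\ref{lem:twin}, the vertices that are not twins have total mass $O(\tau)$. Send each twin of $a$ to $a$, map the other vertices arbitrarily, and compose with $f$. By the last assertion of Lemma~\ref{lem:twin}, there are at most $(\omega+O(\tau))n^2$ wrong pairs.
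\end{proof}

For the rest of the section we assume that $\mu>0$. Let $H$ be optimal and $f\colon[n]\to V(H)$. We call $(G,f)$ \emph{$\zeta$-rich} if two conditions hold. First, the profile of $f$ is within $\ell_1$-distance $\zeta$ of $\delta_H$. Second, whenever $U_v\subseteq f^{-1}(v)$ are sets of size at least $\zeta n$, there are $y_v\in U_v$ with $w_G(y_u,y_v)\ge w_H(u,v)$ for all $u,v\in V(H)$.

\begin{lemma}\label{lem:rich}
For every $\zeta>0$ there are $\xi,\eta>0$ such that, for large $n$, at most $2^{(d/2-\eta)n^2}$ pairs $(G,f)$ have at most $\xi n^2$ wrong pairs and are not $\zeta$-rich.
\end{lemma}
\begin{proof}
Removing all arcs from wrong pairs cannot make $(G,f)$ rich. Since undoing this removal contributes a factor $2^{o_\xi(1)n^2}$, it suffices to count pairs in $\Col(H)_n$. Those violating the first condition are few by Lemma~\ref{lem:optimal}(2).

For the second condition, fix $f$ and the sets $U_v$; there are $2^{O(n)}$ choices. Take a prime $p\in[\zeta n/2,\zeta n]$, number the colours $1,\dots,s$, and identify a subset of each $U_v$ with $\mathbb Z_p$. Any two of the $p^2$ transversals $(i+jv)_v$ share at most one vertex. In a uniformly random digraph coloured by $f$, they therefore have the required weights independently, each with probability at least $4^{-s^2}$. All of them fail with probability $2^{-\Omega(\zeta^2n^2)}$.
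\end{proof}

\subsection{Removing the wrong pairs}
\begin{proposition}\label{prop:exact}
The number of digraphs in $\cC_n$ that are not $H$-colourable for any optimal $H$ is at most $2^{-\Omega(n)}\sum_{H\text{ optimal}}|\Col(H)_n|$.
\end{proposition}
\begin{proof}
We choose a small $\eta_3>0$ depending only on $\cH$, then $\zeta$ small in terms of $\eta_3$, and then $\xi$ small in terms of $\zeta$. Note that $|\Col(H)_n|\ge2^{dn^2/2-O(n)}$ for optimal $H$. By Lemmas~\ref{lem:rough} and~\ref{lem:rich}, we may restrict attention to digraphs $G$ with the following property. For some optimal $H$, a map $f\colon[n]\to V(H)$ with the fewest wrong pairs has at least one and at most $\xi n^2$ of them, and $(G,f)$ is $\zeta$-rich. Put $x:=\delta_H$.

Let $\{z,z'\}$ be a wrong pair. The \emph{joint state} of a further vertex $y$ consists of the states of $(z,y)$ and $(z',y)$. Let $p_v$ be the distribution of joint states on $f^{-1}(v)\setminus\{z,z'\}$. We claim that
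\begin{equation}\label{eq:link}
 \sum_v x_vh(p_v)\le2d-\eta_3 .
\end{equation}
Suppose not. Consider the joint states that occur at least $\zeta n$ times in colour $v$. Let $w(z,v)$ and $w(z',v)$ be the largest weights of their first and second components. By richness, adding $z$ to $H$ with these weights gives an admissible pattern, and so does adding $z'$. Let $\Omega_v$ be the set of the $2^{w(z,v)+w(z',v)}$ joint states whose components have at most these weights. All but $16\zeta n$ vertices counted by $p_v$ have their joint state in $\Omega_v$. Hence
\[
 h(p_v)\le\log_2|\Omega_v|+o_\zeta(1),\qquad
 \sum_vx_v\log_2|\Omega_v|=\deg_x(z)+\deg_x(z').
\]
If $\eta_3<\eta_2/2$, Lemma~\ref{lem:twin} now shows that $z,z'$ are twins of some $a,a'\in V(H)$. Moreover, each $h(p_v)$ is within $O(\eta_3)+o_\zeta(1)$ of $\log_2|\Omega_v|$. For small $\eta_3$ and $\zeta$, every element of $\Omega_v$ therefore has $p_v$-probability at least $1/32$.

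Apply richness to the sets of vertices whose joint state has the largest possible weights in $\Omega_v$. It shows that $H$ together with both $z$ and $z'$, joined with weight $w_G(z,z')$, is admissible. By Lemma~\ref{lem:twin}, $w_G(z,z')\le w_H(a,a')$. As the pair is wrong, we may assume that $b:=f(z)\ne a$. Then $w(z,b)=w_H(a,b)>0$, so $z$ forms wrong pairs with at least $1/32$ of the vertices counted by $p_b$. After recolouring $z$ with $a$, it would be in at most $16s\zeta n+1$ wrong pairs. This contradicts the choice of $f$ and proves~\eqref{eq:link}.

We now fix $H$ and $f$ and count the possible $G$. Take a maximal matching of wrong pairs, and keep only $\lfloor\zeta n\rfloor$ of its pairs if it has more. Let $m\ge1$ be the number of pairs kept; there are at most $n^{2m}$ choices for them. By~\eqref{eq:link}, the arcs meeting these $2m$ vertices can be chosen in at most
\[
 \bigl(n^{O(1)}2^{(2d-\eta_3+O(\zeta))n}\bigr)^m
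\]
ways. Every colour $v$ has $\deg_x(v)=d$, and $m\le\zeta n$. So the pairs meeting these vertices contribute a factor of at least $2^{2m(d-O(\zeta))n}$ to $N_f$.

If $m<\lfloor\zeta n\rfloor$, none of the other pairs is wrong, and the number of digraphs is at most $N_f2^{-\eta_3mn/2}$. If $m=\lfloor\zeta n\rfloor$, this bound has to be multiplied by $2^{o_\xi(1)n^2}$, and is then at most $N_f2^{-\eta_3\zeta n^2/4}$. Summing over $m$, $f$, and $H$ finishes the proof, because $\sum_fN_f=|\Col(H)_n|$.
\end{proof}

\subsection{Removing the colouring}
The last step follows the method of~\cite[Section~4]{BJ}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The count is in Lemma~\ref{lem:rough}, and $S(\cH)$ is finite and non-empty by Lemma~\ref{lem:optimal}. Let $H$ be optimal and $x:=\delta_H$. A map $f$ with class sizes $nx+y$ has $N_f=2^{dn^2/2+\beta q_H(y)/2}$. If the class sizes are a rounding of $nx$, Stirling's formula shows that the number of such maps is $\Theta(n^{-(s-1)/2}2^{nh(x)})$. Any other sizes are reached from these in $O(\|y\|_1+1)$ steps, each moving one vertex and multiplying the multinomial coefficient by at most $1/\min_vx_v$. As $q_H$ is negative definite on $\one^\perp$, summing over $y$ gives
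\begin{equation}\label{eq:col}
 |\Col(H)_n|\in\Theta\bigl(n^{-(s-1)/2}\,2^{dn^2/2+nh(\delta_H)}\bigr).
\end{equation}
The same estimate shows that a.a.s.\ every colour class has linear size.

Given the colouring, the states of the pairs are independent and uniform among the permitted ones. So a one-point extension axiom for $\Col(H)$ over $k$ vertices fails with probability at most $n^k(1-4^{-k})^{\Omega(n)}+o(1)$. By back-and-forth, these axioms and the universal axioms of $\Col(H)$ axiomatize its Fra\"iss\'e limit. Hence every sentence of $\Th(M(H))$ holds a.a.s.\ in $\Col(H)$.

In particular, a.a.s.\ $(G,f)\in\Col(H)_n$ has two properties. First, there are vertices $y_v$ of colour $v$ that form a clique with digon graph $H$. Second, any two vertices of the same colour are adjacent to all vertices of some clique of order $s-1$. Let $f'$ be an $H'$-colouring of such a $G$, with $H'$ optimal. The map $\alpha\colon v\mapsto f'(y_v)$ is injective and preserves edges, so it is an isomorphism by Lemma~\ref{lem:optimal}(3). The second property gives $f'=\alpha\circ f$. Thus $G$ has exactly $|\Aut(H)|$ colourings by $H$, and none by a non-isomorphic optimal graph.

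The remaining $H$-colourable digraphs are no more numerous than the exceptional coloured pairs. So there are $(1+o(1))|\Col(H)_n|/|\Aut(H)|$ digraphs on $[n]$ with an $H$-colouring, and their almost-sure theory is $\Th(M(H))$. With~\eqref{eq:col} and Proposition~\ref{prop:exact}, this proves (1) and (2).

For (3), take $H\in S(\cH)$ and a semicomplete digraph $F$ with digon graph $H$. The existence of a homomorphism from $F$ is expressed by a primitive positive sentence. It holds in almost all $H$-colourable digraphs. By Lemma~\ref{lem:optimal}(3), it fails in every digraph colourable by another member of $S(\cH)$.
\end{proof}

\section{Encoding Labelled Graphs}\label{sect:encoding}
We now turn to the construction of $\cH$. In this section we show that forbidden subgraphs can simulate local rules on labelled graphs, with exact control of the spectral radius.

Let $\Sigma$ be a finite set of \emph{labels}, and let every $a\in\Sigma$ have $p_a\le10$ \emph{ports}. A set of \emph{rules} is a finite set of graphs with vertex labels in $\Sigma$. A labelled graph is \emph{legal} if it contains none of them as a labelled subgraph. We always assume that arbitrarily large legal graphs exist, and that in a legal graph a vertex $v$ with label $a$ has degree at most $p_a$. Its number of \emph{missing ports} is $m_v:=p_a-\deg(v)$. Given real numbers $(D_a)_{a\in\Sigma}$, write $D_v$ for the number belonging to the label of $v$, and define for legal $Y$
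\begin{equation}\label{eq:Q}
 Q_Y(x):=\sum_{v\in V(Y)}\Bigl(D_v-\frac{m_v}{80}\Bigr)x_v^2-2\sum_{\{u,v\}\in E(Y)}x_ux_v .
\end{equation}

\subsection{Gadgets}
The \emph{gain} of a rooted graph $P$ with $\spr(P)<\lambda$ is the diagonal entry $g(P)$ of $(\lambda-A_P)^{-1}$ at the root. Suppose that $P$ is attached to a vertex $v$ by one edge at its root. Then eliminating $P$ from $\lambda-A$ subtracts $g(P)$ from the diagonal entry at $v$. We use three kinds of rooted graphs.

\emph{Paths.} Let $g_L$ be the gain of a path with $L$ vertices rooted at an end. Let $t=t_L>0$ be the entry of $(\lambda-A)^{-1}$ indexed by its two ends. As $L\to\infty$, we have $t\to0$ and $g_L\to(\lambda-\sqrt{\lambda^2-4})/2\approx0.2828$.

\emph{Label gadgets.} Choose $j$ and distinct integers $n_a\in[2,2^{j-2}]$ for $a\in\Sigma$. Take the complete binary tree of depth $j$. Join its leaves into two disjoint cycles, one of which has exactly $n_a$ leaves from each half of the tree. Call the result $\Lambda_a$. Its root has degree two, all other vertices have degree three, and every edge lies on a cycle. The cycle lengths on the last level show that the $\Lambda_a$ are pairwise non-isomorphic. On vectors that are constant on each level, all their adjacency matrices act in the same way. So they have the same gain $g_\Lambda$. It is obtained from $1/(\lambda-2)$ by iterating $z\mapsto1/(\lambda-2z)$, whence $0.3<g_\Lambda<0.55$.

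\emph{Caterpillars.} Start with one vertex and put $g_0:=1/\lambda$. In step $i$, add a new root that is adjacent to the old root and to $j_i\in\{0,\dots,7\}$ new leaves, and put $g_i:=1/(\lambda-j_i/\lambda-g_{i-1})$. The resulting caterpillar is \emph{tame} if $0<g_i<0.7$ for all $i$. The next lemma is a quantitative form of Shearer's argument~\cite{Shearer}.

\begin{lemma}\label{lem:cat}
There is an absolute constant $c_0>0$ such that all paths, label gadgets, and tame caterpillars have spectral radius at most $\lambda-c_0$. Every $z\in[0.4,0.7]$ is within $2^{-k}$ of the gain of a tame caterpillar built in $k$ steps.
\end{lemma}
\begin{proof}
Paths and label gadgets have maximum degree at most three. In a tame caterpillar, put $z_v:=1/\lambda$ for the added leaves and $z_v:=g_i$ for the $i$th root. Let $(Zx)_v:=z_vx_{v'}$, where $v'$ is the parent of $v$, and $(Zx)_v:=0$ at the root. Then
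\[
 x^\top(\lambda-A)x=\sum_vz_v^{-1}(x-Zx)_v^2,\qquad \|Z\|^2\le0.7^2+7/\lambda^2<0.98 .
\]
This gives the uniform bound, and the gain of the caterpillar is its last $g_i$.

For the second assertion put $y_k:=z$. Given $y_i\in[0.4,0.7]$, we have $\lambda-1/y_i\in[1.31,2.40]$. Since $1/\lambda<0.3$ and $7/\lambda>1.8$, some $j_i\in\{0,\dots,7\}$ makes $y_{i-1}:=\lambda-1/y_i-j_i/\lambda$ lie in $[0.4,0.7]$. Use these $j_i$. By induction $0<g_i<y_i$, and $y_i-g_i=y_ig_i(y_{i-1}-g_{i-1})\le\frac12(y_{i-1}-g_{i-1})$.
\end{proof}

Fix $L$ larger than the order of the label gadgets, and assign a tame caterpillar $P_a$ to each label $a$. For legal $Y$ we build a graph $\Gamma(Y)$ as follows. The vertices of $Y$ are called \emph{centres}. Replace every edge of $Y$ by a path with $L$ inner vertices, called a \emph{link}. To a centre $v$ with label $a$ attach $\Lambda_a$, $P_a$, and $10-\deg_Y(v)$ paths with $L$ vertices, each by one edge at its root. The edge attaching $\Lambda_a$ is its \emph{stem}. The components left after deleting the centres are the \emph{pieces}. The graph $\Gamma(Y)$ has maximum degree $12$.

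For a tame caterpillar $P$ put
\[
 D(P):=\bigl(\lambda-g_\Lambda-10g_L-g(P)\bigr)/t ,
\]
and let $D_a:=D(P_a)$. Eliminating all pieces from $\lambda-A_{\Gamma(Y)}$ leaves the form
\begin{equation}\label{eq:schur}
 t\Bigl(\sum_vD_vx_v^2-2\sum_{\{u,v\}\in E(Y)}x_ux_v\Bigr).
\end{equation}

A vertex of an arbitrary graph is \emph{marked with $a$} if it is the outer end of the stem in a copy of $\Lambda_a$ with its stem. In $\Gamma(Y)$ the marked vertices are exactly the centres, each marked with its own label only. Indeed, every cycle of length at most $L$ lies in a label gadget. So a copy of $\Lambda_a$ lies inside one gadget, and coincides with it because the numbers of vertices and edges agree.

\subsection{The forbidden subgraphs}
\begin{proposition}\label{prop:encoding}
Given $\Sigma$ and the label gadgets, $L$ can be chosen so that the following hold.
\begin{enumerate}
\item Every non-empty open interval $I\subseteq(0,50)$ contains $D(P)$ for a tame caterpillar $P$ of order $O(\log(100/|I|))$.
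\item From a set of rules and tame caterpillars $P_a$ with $D_a\in(0,50)$, one can compute a finite set $\cH\ni K_{1,13}$ of graphs, each with an edge, such that $\Gamma(Y)$ is $\cH$-free for all legal $Y$. Moreover, the marked vertices of every $\cH$-free graph $G$ form a legal graph $Y_G$ such that:
\begin{enumerate}
\item if $Q_{Y_G}$ is positive semidefinite, then $\spr(G)\le\lambda$;
\item if $G$ is connected and $Y_G$ has a component $X$ without missing ports, then $G$ is a subgraph of $\Gamma(X)$ that contains all its label gadgets and their stems.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
For large $L$ we have $\lambda-g_\Lambda-10g_L-tD\in(0.4,0.7)$ for all $D\in(0,50)$. So (1) follows from Lemma~\ref{lem:cat}. We prove (2) in three steps.

\emph{Step 1: broken gadgets.} A \emph{broken} graph is obtained from some $\Gamma(Y)$ by deleting, at each centre, one edge of the label gadget or its stem. Such a deletion lowers the gain that the gadget contributes to the centre by at least some $c_1>0$, which depends only on the label gadgets. We require $t\le c_1/20$.

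Let $c>0$ be small and $\nu:=\lambda-2c$. On a broken graph define a vector $f$ as follows. On the centres it is a large constant $M$. On a component $P$ of the rest it is $(\nu-A_P)^{-1}(\one+Mb)$, where $b_u$ is the number of centres adjacent to $u$. Then $(\nu-A)f=1$ outside the centres. At a centre $v$,
\[
 ((\nu-A)f)_v\ge M\Bigl(\nu-\sum_{u\sim v}e_u^\top(\nu-A_{P(u)})^{-1}b\Bigr)-C,
\]
where $P(u)$ is the component containing $u$, and $C$ does not depend on $M$ or $Y$. With $\lambda$ in place of $\nu$, the bracket is at least $tD_v+c_1-10t\ge c_1/2$. The sum has at most $12$ terms, and $b$ has norm at most $\sqrt2$ on each component. By Lemma~\ref{lem:cat} and the resolvent identity, passing from $\lambda$ to $\nu$ changes the bracket by $O(c/c_0^2)$. We can therefore fix $c$, \emph{depending only on $c_0$ and $c_1$}, so that the bracket is at least $c_1/4$. We now fix $L$ so large that also $t\le c/960$.

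For large $M$ we have $Af\le\nu f$, and the entries of $f$ lie between positive constants independent of $Y$. So at most $C'\nu^r$ walks of length $r$ start at any vertex of a broken graph, where $C'$ is computable from the caterpillars. Compute $r\ge1$ with $C'\nu^r\le(\lambda-c)^r$.

\emph{Step 2: the set $\cH$.} Let $r'$ be $r$ plus ten times the largest order of a piece. Choose $K\ge13^{r'+1}$ so large that $\Gamma(Y)$ has at most $K$ vertices whenever $Y$ has at most as many vertices as some rule. Let $\cH$ consist of the graphs with at most $K$ vertices that are not subgraphs of $\Gamma(Y)$ for any legal $Y$. It suffices to test $Y$ with at most $2K$ vertices, so $\cH$ is computable. It contains $K_{1,13}$ and no edgeless graph, and every $\Gamma(Y)$ is $\cH$-free.

Let $G$ be $\cH$-free. Each of its subgraphs with at most $K$ vertices, in particular each ball of radius $r'$, is a subgraph of some $\Gamma(Y)$. Under such an embedding, a vertex whose marking lies in the subgraph goes to a centre with that label. So every vertex of $G$ is marked with at most one label. Let $Y_G$ be the labelled graph on the set $W$ of marked vertices in which two vertices are adjacent if $G$ has a path with $L$ inner vertices between them. In $\Gamma(Y)$, the only such paths between centres are the links. By the choice of $K$, the graph $Y_G$ is legal.

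A ball of radius $r$ in $G-W$ has no marked vertex, and so is a subgraph of a broken graph. By Step~1, all row sums of $A_{G-W}^r$ are at most $(\lambda-c)^r$. Thus
\begin{equation}\label{eq:gap}
 \spr(G-W)\le\lambda-c .
\end{equation}

\emph{Step 3: elimination.} Let $v\in W$, and embed the ball of radius $r'$ around $v$ into some $\Gamma(Y)$. The edges at $v$ enter distinct pieces at the image of $v$. Each edge is of one of three kinds.
\begin{itemize}
\item It attaches a component of $G-v$ that is a rooted subgraph of the piece and has no marked vertex.
\item It starts a path with $L$ inner vertices, all unmarked and of degree two, whose other end is marked. This path is an edge of $Y_G$.
\item It starts such a path whose other end is unmarked. We call this path \emph{loose}.
\end{itemize}
Paths of the last two kinds are mapped onto links. Hence at most $m_v$ loose paths start at $v$, where $m_v$ refers to $Y_G$. For the same reason, the interiors of all these paths are pairwise disjoint and contain no end of a loose path. If $X$ is a component of $Y_G$ without missing ports, no loose path starts in $X$, and (b) follows.

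For (a), eliminate from $\lambda-A_G$ the components of the first kind and the interiors of the paths. Let $U$ be the set of remaining unmarked vertices. The resulting block on $U$ is a Schur complement of $\lambda-A_{G-W}$, so it is at least $c$ by~\eqref{eq:gap}. Gains do not increase in subgraphs. So the resulting form is at least
\[
 t\sum_{v\in W}D_vx_v^2-2t\sum_{\{u,v\}\in E(Y_G)}x_ux_v
 -2t\sum_{\text{loose paths from $v$ to $u$}}x_vx_u+c\sum_{u\in U}x_u^2 .
\]
At most $12$ loose paths end at any $u$, and
\[
 \frac c{12}x_u^2-2tx_vx_u\ge-\frac{12t^2}{c}x_v^2\ge-\frac t{80}x_v^2 .
\]
Hence the form is at least $tQ_{Y_G}$, which proves (a).
\end{proof}

\section{A Computation That Adjusts Its Own Spectral Radius}\label{sect:machine}
We next construct labels, rules, and numbers $D_a$ for which $Q_Y$ is positive semidefinite unless $Y$ contains a complete halting computation of $T$.

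The data are chosen in the following order. Put $B:=10^5$. First come a Turing machine $U$, a power of two $n_0\ge8$, and the label set $\Sigma$; they are described in Sections~\ref{sect:U} and~\ref{sect:rules}. Then we put $\eps:=10^{-7}n_0^{-3}$ and choose the label gadgets, $L$, and the caterpillars for all labels other than root labels. None of these depends on $T$. Only an integer $\ell_0$, the caterpillar for root labels, and one of the rules depend on $T$.

\subsection{Layers}\label{sect:layers}
Let $\ell_0\ge2$. Put $\ell_{k+1}:=\ell_k+1$ as long as $T$ has not halted within $k$ steps. From the first $k$ at which it has halted, put $\ell_{k+1}:=\ell_k-1$, until the sequence ends with $\ell_m=1$. If $T$ does not halt, the sequence is infinite.

A \emph{layer} of \emph{side} $n$ is the grid graph on the torus $\mathbb Z_n^2$. Its vertices are called \emph{cells} and its edges \emph{horizontal}. \emph{Stage} $k$ consists of a \emph{spine layer} $S_k$ of side $n_02^{\ell_k}$, followed by $\ell_k$ \emph{tooth layers} of sides $n_02^{\ell_k-1},\dots,2n_0,n_0$. The last tooth layer is the \emph{tip}. The \emph{parent} of a tooth layer is the preceding layer of its stage, and the parent of $S_{k+1}$ is $S_k$. There are five \emph{types} of layers: the \emph{root} $S_0$, the \emph{last} spine layer $S_m$, \emph{inner} spine layers, tips, and \emph{inner} tooth layers.

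Of a layer and its parent, one has twice the side of the other. We call it \emph{fine} and the other \emph{coarse}. Join each fine cell $(i,j)$ to the coarse cell $(\lfloor i/2\rfloor,\lfloor j/2\rfloor)$ by a \emph{vertical} edge. There are three \emph{kinds} of vertical edges: \emph{growing} and \emph{shrinking} edges between spine layers, and \emph{tooth} edges.

Each cell has one port for each of its edges. There are four horizontal ports, named east, west, north, and south. Towards an adjacent coarser layer there is one port. Towards an adjacent finer layer there are four, named by the parities of the coordinates of the fine cell. A shrinking step is never followed by a growing one, so no cell has more than ten ports.

Let $\sigma\in(1/20,1/16)$ and $\rho\in(1/5,1/4)$ be numbers fixed in a moment. If $v$ lies in the $i$th layer of stage $k$, counting the spine layer as $i=0$, and this layer has side $n$, put
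\[
 \psi_v:=\sigma^k\rho^i/n .
\]
A port at $u$ leading to $v$ has the \emph{value} $\psi_v/\psi_u$. Horizontal ports have value $1$. Growing, shrinking, and tooth edges have the values $\sigma/2$, $2\sigma$, and $2\rho$ at the parent, and the reciprocal values at the child. All values exceed $1/40$. The sum of the values at a cell depends only on the type of its layer. We let $D_v$ be this sum plus a correction $\kappa_v$, as follows.
\begin{center}
\begin{tabular}{lll}
type & sum of port values & correction\\\hline
inner tooth & $4+2/\rho+2\rho$ & $0$\\
inner spine & $4+2/\sigma+2\sigma+2\rho$ & $0$\\
tip with digit $b\in\{1,\dots,2B\}$ & $4+2/\rho$ & $\kappa_b\in\bigl((b-1)\eps/B,\ b\eps/B\bigr)$\\
last spine & $4+2/\sigma+2\rho$ & $\kappa_*\in(0,\eps/250)$\\
root & $4+2\sigma+2\rho$ & $-\gamma$, where $\gamma\in(\eps\rho^{2\ell_0},2\eps\rho^{2\ell_0})$
\end{tabular}
\end{center}
All labels in one row of the table, with the same digit in the case of tips, receive the same caterpillar. Proposition~\ref{prop:encoding}(1) lets us realize the table \emph{exactly}. Choose the caterpillar for the first row so that its value $D$ \emph{defines} a number $\rho$ in the required interval. Choose the second so that it defines a suitable $\sigma$. The other rows only ask for $D$ to lie in an open interval. The root caterpillar has order $O(\ell_0)$ and can be found by search.

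\subsection{Choosing the digits}
Each stage $k$ has a \emph{digit} $b_k\in\{1,\dots,2B\}$, which selects the correction at its tip. Put $W_k:=\sigma^{2k}\rho^{2\ell_k}$; this is the sum of $\psi_v^2$ over the tip of stage $k$. For the last stage put $W_{m+1}:=W_m/10$. By the bounds on $\sigma$ and $\rho$,
\begin{equation}\label{eq:ratio}
 10^{-4}\le W_{k+1}/W_k\le10^{-1}.
\end{equation}
For a function $y$ on the stages $0,\dots,k-1$ define
\[
 E_k(y):=\sum_{\text{edges }\{u,v\}}\psi_u\psi_v(y_u-y_v)^2+\sum_{v\text{ in a tip}}\kappa_v\psi_v^2y_v^2 .
\]
This is the energy of an electrical network that leaks to the ground at its tips. Let $C_k$ be the minimum of $E_k$ subject to $y=1$ on $S_0$, and let $\pi_k$ be the minimizer. Extend $\pi_k$ to stage $k$ by its value on $S_{k-1}$; this makes sense by the next lemma. Put $E_0:=0$, $C_0:=0$, and $\pi_0:=1$.

\begin{lemma}\label{lem:potential}
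For any choice of digits, $\pi_k$ is constant on each layer and $1-4\eps\le\pi_k\le1$. Moreover,
\[
 (1-8\eps)\kappa_{b_k}W_k\le C_{k+1}-C_k\le\kappa_{b_k}W_k .
\]
\end{lemma}
\begin{proof}
All cells of a layer have the same number of neighbours in each other layer. So the unique minimizer is that of the tree network in which every layer is contracted to a point. Its values lie in $[0,1]$.

The tip of stage $j$ leaks a current of at most $2\eps W_j$. By~\eqref{eq:ratio}, the current entering $S_j$ is at most $3\eps W_j$. The conductance between $S_{j-1}$ and $S_j$ is $2\sigma^{2j-1}$, so the potential drops there by at most $\frac32\eps\rho^{2\ell_j}$. Each value of $\ell_j$ occurs at most twice, so these drops add up to less than $\eps$. The tooth of stage $j$ has resistance $\sum_{i=1}^{\ell_j}(2\sigma^{2j}\rho^{2i-1})^{-1}\le1/W_j$, which gives a further drop of at most $2\eps$. This proves the bounds on $\pi_k$.

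Consider the bilinear forms belonging to $E_k$ and $E_{k+1}$. By minimality, $E_k(\pi_k,\pi_{k+1})=C_k$ and $E_{k+1}(\pi_k,\pi_{k+1})=C_{k+1}$. Since $\pi_k$ is constant on $S_{k-1}$ and stage $k$, the difference is $\kappa_{b_k}W_k$ times the value of $\pi_k\pi_{k+1}$ on the tip of stage $k$.
\end{proof}

Put $\gamma_k:=\gamma-C_k$. We choose $b_k$ recursively as an integer at distance at most $1$ from
\[
 z_k:=\frac{B\,(\gamma_k-\frac32\eps W_{k+1})}{\eps W_k},
\]
by rounding a rational approximation of $z_k$ that is computed by a fixed algorithm.

\begin{lemma}\label{lem:digits}
The digits $b_k$ lie in $\{1,\dots,2B\}$. For every stage $k$, and for $k=m+1$ if $T$ halts,
\begin{equation}\label{eq:invariant}
 \eps W_k\le\gamma_k\le2\eps W_k .
\end{equation}
\end{lemma}
\begin{proof}
For $k=0$ this is the choice of $\gamma$. If~\eqref{eq:invariant} holds for $k$, then~\eqref{eq:ratio} gives $0.85B\le z_k\le2B-15$, so $b_k$ is in the required range. We have $16B\eps\le1$. Hence, by Lemma~\ref{lem:potential}, $C_{k+1}-C_k$ lies between $b_k-2$ and $b_k$, in units of $\eps W_k/B$. Therefore
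\[
 \bigl|\gamma_{k+1}-\tfrac32\eps W_{k+1}\bigr|\le3\eps W_k/B\le\tfrac12\eps W_{k+1}.\qedhere
\]
\end{proof}

\subsection{Computing the digits}\label{sect:U}
Each spine layer holds one run of a deterministic one-tape machine $U$. The run for stage $k$ writes the input for stage $k+1$ and halts with its head on the first cell. Its final state announces $b_k$ and one of the instructions \emph{grow}, \emph{shrink}, \emph{accept}, and \emph{reject}. The last two are used at stage $m$ only, and report the answer of $T$.

While the layers are growing, the input contains $T$, the numbers $k$ and $\ell_0$ in unary, and descriptions of $\eps$, $L$, the label gadgets, and the caterpillars. The machine simulates $T$ for $k$ steps and computes $b_0,\dots,b_k$. If $T$ has not halted, it increments $k$ and announces \emph{grow}. Otherwise it also computes $b_{k+1},\dots,b_m$, outputs only this list and the answer of $T$, and announces \emph{shrink}. In the later stages it merely removes the first digit from the list and announces it, together with the appropriate instruction.

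A growing step will double each letter of the output, and a shrinking step will keep only the letters in even positions. The machine compensates: it undoes the doubling after a growing step, and doubles its output before a shrinking step. This describes one machine $U$, independent of all data given to it as input.

We check that the runs fit into the layers. A run in the later stages handles a list of $\ell_k$ digits and takes $O(\ell_k^2)$ steps, with a constant depending only on $U$. Choose $n_0$ so that this is less than $n_02^{\ell_k}-1$ for every $\ell_k\ge1$.

The other runs take time polynomial in $|T|+\ell_0+k$. Indeed, $\sigma$, $\rho$, and the $\kappa_b$ are fixed numbers algebraic over $\mathbb Q(\theta)$, so their binary digits are computable in polynomial time. The number $\gamma$ is obtained from them and from $O(\ell_0)$ steps of the contracting recursion for $g_i$. Each $C_j$ is obtained from polynomially many positive conductances by the series and parallel laws. Finally, $O(\ell_0+k)$ binary places suffice for each digit. Hence we can take $\ell_0$ to be $|T|$ plus a suitable constant, and all these runs take fewer than $2^{\ell_0+k}$ steps.

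Row $0$ of $S_k$ holds the initial configuration, with the head in column $0$. Each further row holds the next configuration, and the final configuration is repeated up to the last row.

\subsection{Local rules}\label{sect:rules}
The label of a cell $(i,j)$ records the following.
\begin{itemize}
\item The \emph{layer data}: the type of the layer, the kinds of its vertical edges to its parent and children, its distance from $S_0$ modulo $3$, the digit of the stage, and one \emph{bit}.
\item The residues of $i$ and $j$ modulo $4$, and two \emph{flags} indicating $i=0$ and $j=0$.
\item In a spine layer, the entry of the computation table.
\end{itemize}
The bit is $0$, except in the last spine layer when $T$ rejects. There it may be either $0$ or $1$, the same for all cells. We call the resulting labelled graphs $X_0$ and $X_1$. Thus $X_0=X_1$ unless $T$ rejects, and they are finite exactly if $T$ halts.

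Let $\Sigma$ be the set of all labels of this format in which the kinds fit the type, a shrinking step is not followed by a growing one, flagged coordinates have residue $0$, and the bit is $0$ outside the last spine type. A label determines its ports and their values. The residues and the layer data of two adjacent cells determine which ports the edge between them uses. We impose the following rules.
\begin{itemize}
\item[(R1)] Every edge uses two matching ports, and no port is used twice. Horizontal neighbours have the same layer data. Their residues differ by one step in one coordinate, and their flags for the other coordinate agree. Vertical neighbours have matching types, kinds, and distances, and a tooth cell has the digit of its parent. A fine cell has a flag if and only if its coarse neighbour has that flag and its own residue in that coordinate is even.
\item[(R2)] A horizontal edge of a fine layer and the two vertical edges from its ends to a coarse layer form a triangle or, with one coarse edge, a quadrilateral. Which of the two occurs is determined by the parities. Every walk that follows the ports of such a cycle, from any starting point and in either direction, must return to its first vertex.
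\item[(R3)] Suppose that a walk of $n_0$ steps to the east starts at a tooth cell with the flag $i=0$. Then its last cell has this flag if and only if the type is tip.
\item[(R4)] The entry of a spine cell without the flag $j=0$ follows, by the transition table of $U$, from the entries of its south neighbour and of that neighbour's east and west neighbours. A non-root spine cell with the flag $j=0$ takes its tape letter from the south neighbour of its parent, using the parent with even coordinates if there are four. It holds the head, in the initial state, exactly if it has both flags. The layer data of the south neighbour of a spine cell with both flags agree with the announcement of the final state in that neighbour. In particular, the bit may be $1$ only if \emph{reject} is announced.
\item[(R5)] The vertices with root labels induce a labelled subgraph of $S_0$.
\end{itemize}
Each condition is imposed only when all the edges it mentions are present. It can therefore be expressed by finitely many forbidden labelled subgraphs. For (R5), forbid the graphs with at most $|S_0|+1$ vertices, all with root labels, that are not subgraphs of $S_0$. The rules are computable from $T$. The graphs $X_0$ and $X_1$ are legal and have no missing ports. Edgeless graphs without root labels are legal too.

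Order the layers stage by stage, and within a stage from the spine layer to the tip.

\begin{lemma}\label{lem:rigid}
Let $J$ be a layer other than $S_0$, and let $I$ be its parent. Suppose that a legal graph $Y$ contains all layers preceding $J$, with their labels and the edges among them, as in $X_0$ or $X_1$. Suppose also that no port of $I$ towards $J$ is missing, and that the cells reached through these ports have no missing horizontal port. Then the same copy extends to $J$, with its labels and edges as in $X_0$ or $X_1$.
\end{lemma}
\begin{proof}
The cells reached are new, because the parent ports of the earlier cells are already in use.

If $J$ is fine, each new cell has a single parent port, so distinct ports of $I$ lead to distinct cells. If $J$ is coarse, the triangles in (R2) show that the four cells of each $2\times2$ block of $I$ lead to the same cell. Different blocks lead to different cells, since a coarse cell has only one port for each pair of parities. In both cases the new cells correspond bijectively to those of $J$, with the correct vertical edges. By (R2), their horizontal edges are correct as well.

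Now (R1) determines the flags. The flags and the horizontal edges determine the residues. In a tooth layer, (R1) and (R3) determine the layer data. In a spine layer, (R4) determines the table row by row. Together with (R1) it then determines the layer data, up to the permitted choice of the bit.
\end{proof}

\subsection{The cost of a missing port}
Let $Y$ be legal. Write $r_{uv}$ for the value of the port at $u$ used by the edge $\{u,v\}$, so that $r_{vu}=1/r_{uv}$. Since $D_v$ is the sum of the port values plus $\kappa_v$, the form~\eqref{eq:Q} can be written as
\begin{equation}\label{eq:squares}
 Q_Y(x)=\sum_{\{u,v\}\in E(Y)}\frac{(r_{uv}x_u-x_v)^2}{r_{uv}}
 +\sum_v\Bigl(\kappa_v+\sum_{\substack{\text{missing ports at }v\\\text{of value }r}}\bigl(r-\tfrac1{80}\bigr)\Bigr)x_v^2 .
\end{equation}
Each missing port at $v$ contributes at least $x_v^2/80$. The only negative contributions are the terms $-\gamma x_v^2$ at vertices with root labels. On a part of $Y$ that is a subgraph of $X_0$ or $X_1$, the substitution $x_v=\psi_vy_v$ turns each edge term into $\psi_u\psi_v(y_u-y_v)^2$.

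\begin{proposition}\label{prop:critical}
If a finite legal graph $Y$ contains neither $X_0$ nor $X_1$, then $Q_Y$ is positive semidefinite. If $T$ halts, then $Q_{X_0}$ and $Q_{X_1}$ are not positive semidefinite.
\end{proposition}
\begin{proof}
Suppose first that $T$ halts, and take $x=\psi\pi_{m+1}$. Since $\sigma^{2m}=W_m/\rho^2\le25W_m$, Lemma~\ref{lem:digits} gives
\[
 Q_{X_i}(x)\le C_{m+1}+\kappa_*\sigma^{2m}-\gamma\le-\eps W_m/10+25\kappa_*W_m<0 .
\]

Now let $Y$ contain neither $X_0$ nor $X_1$. By (R5), we may identify its vertices with root labels with cells of $S_0$. Let $n:=n_02^{\ell_0}$ be the side of $S_0$. We first find a stage $k$ such that $Y$ contains all earlier stages, and for every root cell $a$ of $Y$ a path from $a$ to a cell $z$ with a missing port.

If $Y$ does not contain all of $S_0$ with its edges, put $k:=0$. The torus has diameter $n$, so from each $a$ a horizontal path of length at most $n$ leads to a missing port.

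Otherwise, let $J$ be the first layer to which the copy of $S_0$ does not extend, and let $k$ be its stage. By Lemma~\ref{lem:rigid}, a port is missing at a cell $z$ that lies in the parent of $J$ or is reached from there by a port towards $J$. In the second case we give $z$ the value of $\psi$ on $J$. From $a$, walk horizontally for at most $n$ steps to an ancestor of $z$ in $S_0$, and then vertically to $z$.

On the stages before $k$ and on these paths, write $x=\psi\,\pi_k\,g$. The function $\pi_k$ satisfies the harmonic equations of $E_k$ outside $S_0$, and sends the current $C_k/n^2$ out of each cell of $S_0$. Summation by parts therefore gives
\[
 E_k(\pi_kg)=\sum_{\text{edges }\{u,v\}}\psi_u\psi_v\pi_k(u)\pi_k(v)(g_u-g_v)^2+\frac{C_k}{n^2}\sum_{a\in S_0}g_a^2 .
\]
For $k=0$ both sides are zero. On the edges of the paths that do not occur in $E_k$, the function $\pi_k$ is constant, so their terms in~\eqref{eq:squares} have the same shape. Discard from~\eqref{eq:squares} all non-negative terms other than those of $E_k$, of the paths, and of the missing ports at their ends. Since $\pi_k\ge1/2$, we obtain
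\begin{equation}\label{eq:lower}
 Q_Y(x)\ge\mathcal E-\frac{\gamma_k}{n^2}\sum_{\text{root cells }a}g_a^2,
\end{equation}
where
\[
 \mathcal E:=\frac14\sum_{\{u,v\}}\psi_u\psi_v(g_u-g_v)^2+\frac1{320}\sum_z\psi_z^2g_z^2 .
\]
Here the first sum is over the edges in the union of the paths, and the second is over the set of their ends.

Consider the path from $a$ to $z$. Its horizontal edges satisfy
\[
 \sum(\psi_u\psi_v)^{-1}\le n^3=n_0^38^{\ell_0}\le n_0^3/W_0\le n_0^3/W_k .
\]
The weight $\psi$ is at least halved by each vertical step away from the root. The tip of stage $k$ descends from the layer of $z$ or equals it, so $\psi_z^2\ge W_k/n_0^2$. Hence the vertical edges satisfy $\sum(\psi_u\psi_v)^{-1}\le2n_0^2/W_k$. Write $g_a$ as $g_z$ plus the sum of the differences along the path. The Cauchy--Schwarz inequality yields
\[
 g_a^2\le\frac{4n_0^3+8n_0^2+320n_0^2}{W_k}\,\mathcal E\le\frac{400n_0^3}{W_k}\,\mathcal E .
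\]
There are at most $n^2$ root cells, and $\gamma_k\le2\eps W_k$ by Lemma~\ref{lem:digits}. So~\eqref{eq:lower} gives $Q_Y(x)\ge(1-800n_0^3\eps)\mathcal E\ge0$.
\end{proof}

\section{Undecidability}
Let $\cH_T$ be the set that Proposition~\ref{prop:encoding} provides for the rules and caterpillars of Section~\ref{sect:machine}. It is computable from $T$ and satisfies the assumptions of Section~\ref{sect:typical}. The following theorem contains Theorem~\ref{thm:spectral-short}.

\begin{theorem}\label{thm:spectral}
Some $\cH_T$-free graph has spectral radius greater than $\lambda$ if and only if $T$ halts. If $T$ accepts, there is exactly one optimal graph up to isomorphism. If $T$ rejects, there are exactly two, and their distributions have the same entropy. The order of an optimal graph is at least the running time of $T$.
\end{theorem}
\begin{proof}
Let $G$ be a connected $\cH_T$-free graph with $\spr(G)>\lambda$. By Propositions~\ref{prop:encoding} and~\ref{prop:critical}, the finite graph $Y_G$ contains $X_0$ or $X_1$. So $T$ halts. As $X_i$ has no missing ports, its copy is a component of $Y_G$. Put $\Gamma_i:=\Gamma(X_i)$. We conclude that
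\begin{equation}\label{eq:contained}
 \text{$G$ is a subgraph of $\Gamma_0$ or $\Gamma_1$ containing all its label gadgets and their stems.}
\end{equation}
Conversely, if $T$ halts, then $\Gamma_i$ is $\cH_T$-free, and $\spr(\Gamma_i)>\lambda$ by~\eqref{eq:schur} and Proposition~\ref{prop:critical}. Assume from now on that $T$ halts.

We show that $q_{\Gamma_i}$ has a unique maximizing distribution. Deleting a centre from $\Gamma_i$ leaves fewer than $|V(X_i)|$ marked vertices. By~\eqref{eq:contained}, the remaining graph has spectral radius at most $\lambda$. By interlacing, the invertible matrix $M:=A_{\Gamma_i}-\lambda$ has exactly one positive eigenvalue. It is therefore negative definite on the orthogonal complement of the positive Perron vector $p$. Suppose that $x\ne y$ are maximizers, with value $\mu_i>0$. Every entry of $My$ is at most $\mu_i$, so $x^\top My\le\mu_i$. Choose $\alpha>0$ with $x-\alpha y\perp p$. Then $x-\alpha y\ne0$, and yet
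\[
 (x-\alpha y)^\top M(x-\alpha y)\ge\mu_i(1-\alpha)^2\ge0,
\]
a contradiction.

Let $x$ be this maximizer, and let $\bar x$ be obtained by averaging it over each level of each label gadget. The vector $M\bar x$ is constant on these levels, so $\bar x^\top M(x-\bar x)=0$. The vector $x-\bar x$ is supported on the gadgets, which have maximum degree three. Thus $(x-\bar x)^\top M(x-\bar x)\le0$, and uniqueness gives $x=\bar x$. We can identify the vertex sets of $\Gamma_0$ and $\Gamma_1$ so that these graphs differ only in the cycles on the last levels of some label gadgets. Their quadratic forms agree on vectors that are constant on levels. Hence they have the same maximizer $x$ and the same maximum. Let $H_i$ be the subgraph of $\Gamma_i$ induced by the support of $x$.

An optimal graph $H$ is connected. Otherwise its components would have masses $m_j<1$, and $q_H(\delta_H)\le\mu\sum_jm_j^2<\mu$. Also $\spr(H)>\lambda$, so $H$ is a subgraph of some $\Gamma_i$ by~\eqref{eq:contained}. Then $\delta_H$ maximizes $q_{\Gamma_i}$, and therefore $\delta_H=x$ and $H=H_i$. It follows that the optimal graphs are exactly $H_0$ and $H_1$, both with the distribution $x$.

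If $T$ accepts, then $H_0=H_1$. If $T$ rejects, then by~\eqref{eq:contained} the graph $H_1$ has a vertex marked with a label whose bit is $1$, and $H_0$ has none. So they are not isomorphic. Finally, $H_i$ contains a centre from every stage, and there are more stages than steps of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cF_T:=\cF(\cH_T)$. By Theorem~\ref{thm:spectral}, we have $\mu=0$ if $T$ does not halt, and $\mu>0$ otherwise. Moreover, $|S(\cH_T)|=1$ if $T$ accepts, and $|S(\cH_T)|=2$ if $T$ rejects. All three assertions now follow from Theorem~\ref{thm:typical}.
\end{proof}

In Theorem~\ref{thm:graphs}, the number of parts of a typical graph is less than the order of any forbidden graph. For digraphs there is no computable bound.

\begin{corollary}\label{cor:bound}
There is no computable function $k(\cF)$ with the following property: if $\cF$ is a finite set of digraphs, and $\Forb(\cF)$ has an $\omega$-categorical almost-sure theory and a.a.s.\ bounded chromatic number, then its members are a.a.s.\ $k(\cF)$-partite.
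\end{corollary}
\begin{proof}
If $T$ accepts, then a.a.s.\ a member of $\Forb(\cF_T)$ is $H_0$-colourable and has a clique of order $|V(H_0)|$. So $k(\cF_T)$ would be at least the running time of $T$, and acceptance would be decidable.
\end{proof}

\section{Concluding Remarks and Open Problems}
Theorem~\ref{thm:typical} describes the almost-sure theory of $\Forb(\cF(\cH))$ whenever $\mu>0$, and Theorem~\ref{thm:spectral} shows that this hypothesis cannot be tested. When $T$ rejects, we have shown that the $0$--$1$ law fails. We have not determined whether the probabilities converge. The example in~\cite{BJ} suggests that the proportions of the two optimal graphs may oscillate.

\begin{question}
Is it undecidable whether the probabilities of all first-order sentences converge in $\Forb(\cF)$, for a given finite set $\cF$ of digraphs?
\end{question}

The forbidden digraphs in our construction contain digons, and the construction depends on the three positive and zero weights $0$, $\log_2 3$, and $2$ all being available.

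\begin{question}
Is the $0$--$1$ law for $\Forb(\cF)$ decidable if all members of the finite set $\cF$ are oriented graphs?
\end{question}

\end{document}
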